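\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{On Alexander's Conjecture for Intersections of Congruent Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexander conjectured that the perimeter of an intersection of congruent disks cannot decrease when the centres are contracted. We prove this under either of two conditions on the contracted configuration alone: the disks which contribute to the boundary still do so when the radius is halved, or no corner of the intersection carries more than a small fixed share of the sum of the exterior angles. Without any condition, the equivalent inequality for disk hulls holds once the radius on the contracted side is multiplied by a factor between $3/2$ and $2$. The conjecture in full generality is not proved.
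\end{abstract}

\section{Introduction}

Many geometric quantities are expected to behave monotonically when a finite set of points is rearranged so that no mutual distance grows. The best known example is the Kneser--Poulsen conjecture on volumes of unions and intersections of balls, proved in the plane by Bezdek and Connelly \cite{BC02}. Another one is the theorem of Sudakov \cite{Su71}, Alexander \cite{Al85}, and Capoyleas and Pach \cite{CP91}, by which the perimeter of the convex hull does not increase. Csik\'os and Horv\'ath \cite{CH18} extended the latter to convex hulls of disks, using the central set method of Gorbovickis \cite{Go18}.

For the perimeter of a union of congruent disks, monotonicity fails by an example of Habicht and Kneser, see \cite{BC02}. For intersections it was conjectured by Alexander in 1985 \cite{Al85}. Since the perimeter is the derivative of the area with respect to the radius, this would sharpen the Bezdek--Connelly theorem for intersections of congruent disks.

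The known cases restrict either the number of disks or the contraction. Bezdek, Connelly and Csik\'os \cite{BCC06} proved the conjecture for at most four disks and for contractions realized by a continuous motion, and showed that it fails for unequal radii. Recently Bezdek \cite{Be26} proved it for uniform contractions, in which no new distance exceeds the smallest of the old ones.

Our aim is to treat arbitrary contractions. We prove the conjectured inequality for two classes of contracted configurations, with no assumption on the original one. We also prove a weaker inequality valid in all cases. This falls short of the full conjecture, and Remark~\ref{r:limit} identifies the obstacle.

The difficulty comes from centres which lie deep inside the convex hull before the contraction and on its boundary afterwards. The ordinary convex hull then loses perimeter in proportion to their depth. We show that this loss pays for the differences between circular arcs and their chords.

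The results are stated in the next section. In Sec.~\ref{s:first} we reduce Theorem~\ref{t:main} to an estimate for closed polygonal paths and prove its part (a). Part (b) is proved in Sec.~\ref{s:second}, and Theorem~\ref{t:radius} in Sec.~\ref{s:third}.

\section{Statement of the problem and main results}

We call $Q=(q_1,\dots,q_N)$ a \emph{contraction} of $P=(p_1,\dots,p_N)$ in $\R^2$ if $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. By Kirszbraun's theorem \cite{Ki34} there is then a $1$-Lipschitz map $f:\R^2\to\R^2$ with $f(p_i)=q_i$. In particular, $\rad Q\le\rad P$, where $\rad$ is the radius of the smallest enclosing disk.

For a finite set $X$ let $X^r$ be the intersection of the closed disks of radius $r$ centred at its points. Alexander's conjecture states that
\begin{equation}\label{conj}
\per Q^r\ge\per P^r .
\end{equation}
The right-hand side vanishes unless $\rad P<r$, which we assume from now on.

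If $\rad X<r$, we denote by $\conv_rX$ the intersection of all disks of radius $r$ containing $X$, and put $L_r(X):=\per\conv_rX$. A point of $X$ is \emph{$r$-active} if the circle of radius $r$ around it contributes an arc of positive length to $\partial X^r$. We use the standard duality by which the Minkowski sum $X^r+(-\conv_rX)$ is the disk of radius $r$ around the origin \cite[Proposition~2.5]{BN18}. It matches the arcs of either body with the corners of the other.

Thus the $r$-active points are the corners of $\conv_rX$. If there are at least two, they are the vertices of a convex polygon; a segment is always regarded as a polygon with two sides. A side of length $\ell$ corresponds to a corner of $X^r$ with the exterior angle $2\arcsin(\ell/2r)$, and
\begin{equation}\label{dual}
2\pi r-\per X^r=L_r(X)=\sum_{\text{sides}}2r\arcsin\frac{\ell}{2r}.
\end{equation}
Hence \eqref{conj} is equivalent to $L_r(Q)\le L_r(P)$, as observed in \cite{BCC06}.

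\begin{theorem}[equal radii]\label{t:main}
Let $Q$ be a contraction of $P$ and $\rad P<r$. Then \eqref{conj} holds under either of the following conditions:

\smallskip\noindent
(a) $\rad Q<r/2$ and every $r$-active point of $Q$ is $(r/2)$-active.

\smallskip\noindent
(b) No exterior angle of $Q^r$ exceeds $\varepsilon_0$ times the sum of all its exterior angles, where $\varepsilon_0=2\cdot10^{-5}$.
\end{theorem}

\begin{remark}
For all large radii the active points of $Q$ are exactly the vertices of its convex hull. By part (a), every $Q$ therefore has a threshold $r_0(Q)$ beyond which \eqref{conj} holds simultaneously for all $P$ of which $Q$ is a contraction. Part (b) allows $\rad Q$ to be arbitrarily close to $r$, and it allows arbitrarily thin configurations. We have not tried to optimize $\varepsilon_0$.
\end{remark}

The function $R\mapsto L_R(Q)$ is nonincreasing, so the conjecture asserts that $L_R(Q)\le L_r(P)$ for all $R\ge r$. The following part of this assertion needs no geometric assumption.

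\begin{theorem}[enlarged radius]\label{t:radius}
Let $Q$ be a contraction of $P$ and $\rad P<r$. If $R\ge\frac32r+\frac14\diam Q$, in particular if $R\ge2r$, then $L_R(Q)\le L_r(P)$. Equivalently,
\[
\per Q^R\ge\per P^r+2\pi(R-r).
\]
\end{theorem}

\section{Proof of Theorem \ref{t:main} -- the first part}\label{s:first}

By scaling we put $r=1$ in the rest of the paper. The excess of a unit circular arc over its chord is
\[
\psi(x):=2\arcsin\frac x2-x=\frac{x^3}{24}+\frac{3x^5}{640}+\cdots,\qquad 0\le x<2.
\]
All the coefficients are positive. Hence $\psi$ is convex and superadditive, and the functions $\psi(x)/x^3$ and $\psi'(x)/x$ increase.

\subsection{Three auxiliary inequalities}

The first lemma is a form of the theorem of Csik\'os and Horv\'ath on convex hulls of disks \cite{CH18}. We include a short proof which, like theirs, uses the central set. It bounds a global extremum by an alternating sum of local ones and then integrates, a device also employed in \cite{Na86} and \cite[Sec.~4.2]{EV24}. Below, $\D u$ is the arc length on the unit circle $S^1$.

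\begin{lemma}\label{l:depth}
Let $K\subset\R^2$ be compact and convex, $d(x):=\dist(x,\partial K)$, and let $f:\R^2\to\R^2$ be $1$-Lipschitz. Then
\[
\int_{S^1}\max_{x\in K}\big(u\cdot f(x)+d(x)\big)\,\D u\le\per K.
\]
\end{lemma}

\begin{proof}
By continuity we may take for $K$ a polygon with inradius $\varrho>0$. Put $K_t:=\{x\in K:d(x)\ge t\}$. The vertices of the polygons $K_t$, $0\le t<\varrho$, together with the point or segment $K_\varrho$, form a finite tree. We root it at a point $o\in K_\varrho$.

The function $F_u:=u\cdot f+d$ does not decrease along an inner normal until the normal meets the tree, so its maximum is attained on the tree. Summing the rises from local minima to local maxima on the path from $o$ to that point, we get
\[
\max F_u\le F_u(o)+\int_{\text{tree}}(F_u')_+ ,
\]
where the derivative is taken away from the root. We have $d'=-\cos\gamma$, where $2\gamma$ is the exterior angle of $K_t$ at the vertex in question, and $\gamma=\pi/2$ on $K_\varrho$. Since $|f'|\le1$,
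\[
\int_{S^1}(F_u')_+\,\D u\le2(\sin\gamma-\gamma\cos\gamma).
\]
Outside $K_\varrho$ the length element of the tree is $\D t/\cos\gamma$. The integral in the lemma is thus at most
\[
2\pi\varrho+\per K_\varrho+\int_0^\varrho\sum_{\text{vertices of }K_t}2(\tan\gamma-\gamma)\,\D t.
\]
This equals $\per K$, because $\sum2\gamma=2\pi$ and $\sum2\tan\gamma=-\frac{\D}{\D t}\per K_t$.
\end{proof}

\begin{lemma}\label{l:hull}
If $\rad X<1$ and $\lambda$ runs over the side lengths of $\conv X$, then $\sum(\lambda+\psi(\lambda))\le L_1(X)$.
\end{lemma}

\begin{proof}
Let $a,z,b$ be three distinct consecutive vertices, with $|az|=2\sin\delta_1$ and $|zb|=2\sin\delta_2$, $\delta_i\in(0,\pi/2)$. Suppose that the exterior angle at $z$ is less than $\delta_1+\delta_2$. Place $a',z',b'$ consecutively on a unit circle so that $|a'z'|=|az|$ and $|z'b'|=|zb|$. The exterior angle at $z'$ is $\delta_1+\delta_2$, so $|a'b'|<|ab|$.

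If $\delta_1+\delta_2\ge\pi/2$, the new triangle has no obtuse angle and $\rad\{a',z',b'\}=1$. This is impossible, as it is a contraction of $(a,z,b)$. Hence $\delta_1+\delta_2<\pi/2$ and $\arcsin(|ab|/2)\ge\delta_1+\delta_2$. Deleting $z$ therefore does not decrease the sum in the lemma.

We repeat this until no such vertex is left. The unit arcs erected outwards on the remaining sides then form a closed convex curve in $\conv_1X$, whose length is at most $L_1(X)$.
\end{proof}

A \emph{tour} of a finite set is a closed polygonal path having each of its points as a vertex exactly once. The next lemma rests on the classical uncrossing argument for the travelling salesman problem, cf.~\cite{Ka75}.

\begin{lemma}\label{l:tour}
Let $\rad X<\rho\le1$ and let all points of $X$ be $\rho$-active. Assign to an edge of length $\ell$ the cost $c(\ell):=\ell+\rho^{-2}\psi(\ell)$. Then the boundary of $\conv X$ is a cheapest tour of $X$.
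\end{lemma}

\begin{proof}
Parametrize $\partial\conv_\rho X$ by arc length. Let $\ell(s,t)$ be the length of the chord between two regular points, and $\alpha,\beta$ its angles with the tangents. Then
\[
\partial_s\partial_t\,c(\ell)=\frac{c'(\ell)}{\ell}\sin\alpha\sin\beta-c''(\ell)\cos\alpha\cos\beta .
\]
The body contains both short arcs of radius $\rho$ over the chord, so $\sin\alpha$ and $\sin\beta$ are at least $\ell/2\rho$. Moreover,
\[
c'(\ell)\ge(1-\ell^2/4)^{-1/2},\qquad c''(\ell)=\frac{\ell}{4\rho^2}(1-\ell^2/4)^{-3/2}.
\]
As $|\cos\alpha\cos\beta|\le1-\ell^2/4$, the mixed derivative is nonnegative.

Integrating it over two boundary arcs, we find that the diagonals of a quadrilateral with vertices in $X$ cost together at least as much as either pair of opposite sides. Two crossing edges of a tour can thus be replaced by two opposite sides so that we again have a tour, of no greater cost and of strictly smaller length. After finitely many steps no crossing remains, and the tour is the boundary of $\conv X$.
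\end{proof}

\subsection{Construction of an almost convex tour}

We keep one index for each $1$-active point of $Q$ and delete the other indices from both configurations. This preserves $L_1(Q)$ and the hypotheses, and does not increase $L_1(P)$. The case $N\le2$ is obvious, so let $N\ge3$. Put
\[
K:=\conv P,\qquad \Pi:=\conv Q,\qquad s:=\per K-\per\Pi .
\]
The $q_i$ are the vertices of $\Pi$. We write $\lambda$ for the side lengths of $K$ and $\ell$ for those of $\Pi$. By \eqref{dual} and Lemma~\ref{l:hull} it suffices to prove
\begin{equation}\label{goal}
\sum\psi(\ell)\le\sum\psi(\lambda)+s .
\end{equation}

Let $p_i^*$ be a point of $\partial K$ nearest to $p_i$, and $d_i:=|p_i-p_i^*|$. For all but finitely many $u\in S^1$ a unique index $i(u)$ maximizes $u\cdot q_i$. Cauchy's formula $\per\Pi=\int u\cdot q_{i(u)}\,\D u$ and Lemma~\ref{l:depth} give
\begin{equation}\label{J}
J:=\int_{S^1}d_{i(u)}\,\D u\le s .
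\end{equation}

For a closed rectifiable curve $C$ let $E(C)$ be its length minus the perimeter of its convex hull. Let $\mu$ be the invariant measure on lines, normalized so that the lines meeting a convex body have measure equal to its perimeter. If $n_C$ counts the intersections of a line with $C$, with multiplicity, then Crofton's formula reads
\begin{equation}\label{crofton}
E(C)=\frac12\int(n_C-2)_+\,\D\mu .
\end{equation}
Finally, let $\psi_h$ be the function which equals $\psi$ on $[0,h]$ and continues along its tangent line beyond $h$. It is convex and superadditive, and it increases with $h$.

\begin{proposition}\label{p:tour}
There are a set $V\subset Q$ of at least two points and a tour $T$ of $V$, with edge lengths denoted by $t$, such that the following holds.

\smallskip\noindent
(i) Any two sides of $\Pi$ on a boundary arc between consecutive points of $V$ have directions differing by at most $\pi/2$.

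\smallskip\noindent
(ii) $E(T)\le(2+4/\pi)s\le3.28\,s$.

\smallskip\noindent
(iii) $\sum\Phi(t)\le\sum\psi(\lambda)+s/10$ for $\Phi=\psi_h$ with $h\le\frac12$, and also for $\Phi=\psi$ if $\diam Q\le1$.
\end{proposition}

\begin{proof}
Averaging \eqref{J} over rotations, we find four directions $u_1,\dots,u_4$, spaced by right angles, for which
\[
\eta:=\sum_kd_{i(u_k)}\le\frac{2s}{\pi}.
\]
Let $V$ consist of the points $q_{i(u_k)}$ and the images of the vertices of $K$. The outer normals of the sides between $q_{i(u_k)}$ and $q_{i(u_{k+1})}$ lie between $u_k$ and $u_{k+1}$, which proves (i). Let $T$ visit the points $q_i\in V$ in the order in which the $p_i^*$ occur on $\partial K$, ties being broken arbitrarily.

Consider the closed curve $C$ obtained from $f(\partial K)$ by inserting, for each $q_i\in V$, a straight excursion from $f(p_i^*)$ to $q_i$ and back. Its length is at most $\per K+2\eta$. It passes within distance $d_i$ of every $q_i$, so Cauchy's formula gives $\per\conv C\ge\per\Pi-J$. The tour $T$ is inscribed in $C$, hence $n_T\le n_C$ almost everywhere. By \eqref{crofton},
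\[
E(T)\le E(C)\le s+J+2\eta,
\]
and (ii) follows.

If $q_i,q_j$ are consecutive on $T$, then $p_i^*,p_j^*$ are the orthogonal projections of $p_i,p_j$ onto one and the same side of $K$. With $\nu:=|p_i^*-p_j^*|$ we therefore have
\[
t^2\le|p_i-p_j|^2=\nu^2+(d_i-d_j)^2 .
\]
The lengths $\nu$ subdivide the sides of $K$, so $\sum\Phi(\nu)\le\sum\psi(\lambda)$. We claim that
\begin{equation}\label{increment}
\Phi(t)-\Phi(\nu)\le\tfrac12\psi'(1)\,|d_i-d_j| .
\end{equation}
For $\Phi=\psi_h$ this follows from $\psi'(\frac12)\le\frac12\psi'(1)$. For $\Phi=\psi$ and $\nu<t\le1$ we use
\[
\psi(t)-\psi(\nu)\le\frac{\psi'(t)}{2t}(t^2-\nu^2),\qquad t^2-\nu^2\le t\,|d_i-d_j| .
\]
The right-hand sides of \eqref{increment} add up to at most $\psi'(1)\eta\le(\frac2{\sqrt3}-1)\frac{2s}\pi\le s/10$, which proves (iii).
\end{proof}

We write $g$ for the side lengths of $\conv V$. To each side belongs its \emph{gap}, the arc of $\partial\Pi$ between the corresponding consecutive points of $V$. By (i), the gap stays within distance $g$ of both its endpoints, and
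\begin{equation}\label{gap}
\sum_{\text{gap}}\ell^2\le g^2,\qquad\sum_{\text{gap}}\ell\le\sqrt2\,g,\qquad\sum_{\text{gap}}\psi(\ell)\le\psi(g).
\end{equation}
The last inequality follows from the first because $\psi(x)/x^2$ increases.

\subsection{Completing the proof of part (a)}

Under the assumption of part (a) we have $\diam Q<1$, and all points of $V$ are $\frac12$-active in $V$. Lemma~\ref{l:tour} with $\rho=\frac12$ yields $\sum(g+4\psi(g))\le\sum(t+4\psi(t))$. Together with \eqref{gap} and Proposition~\ref{p:tour} this gives
\[
\sum\psi(\ell)\le\sum\psi(g)\le\sum\psi(t)+\tfrac14E(T)\le\sum\psi(\lambda)+0.92\,s .
\]
This implies \eqref{goal}. \qed

\section{Completing the proof of part (b) of Theorem \ref{t:main}}\label{s:second}

Now $Q$ may contain points lying almost on a unit circle, and Lemma~\ref{l:tour} with $\rho=\frac12$ is not available. We show instead that the sides of $\conv V$ are closely followed by single edges of $T$, up to an error controlled by $E(T)$.

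Let $D:=\diam Q<2$ and let $m$ be the length of the longest side of $\Pi$. Since $L_1(Q)\le\frac\pi2\per\Pi\le5D$, the assumption and \eqref{dual} give
\begin{equation}\label{small}
m\le10^{-4}D .
\end{equation}
We put
\[
\theta:=D/100,\qquad\varphi:=\psi_{2m},\qquad\Phi:=\psi_{D/30}\ge\varphi .
\]
The function $\varphi$ has the following properties:
\begin{equation}\label{phi}
0\le\varphi'\le m^2,\qquad\varphi(x)\le2\varphi(7x/8),\qquad\sum_{\text{gap}}\psi(\ell)\le\varphi(g).
\end{equation}
The first holds since $\psi'(2m)=(1-m^2)^{-1/2}-1$. The second follows from $x\varphi'(x)\le4\varphi(x)$ and $(8/7)^4<2$. The third is contained in \eqref{gap} if $g\le2m$. For $g>2m$ the sum is at most
\[
\sqrt2\,g\,\frac{\psi(m)}m\le g\,\frac{\psi(2m)}{2m}\le\varphi(g).
\]
In view of \eqref{phi} and Proposition~\ref{p:tour}, inequality \eqref{goal} will follow from
\begin{equation}\label{stability}
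\sum\varphi(g)\le\sum\Phi(t)+\tfrac14E(T).
\end{equation}
This is trivial if $V$ has two points, so we assume that it has at least three.

\subsection{Empty triangles along the sides}

\begin{lemma}\label{l:width}
A convex polygon with vertices in $Q$, diameter $D'$, and sides at most $D'/3$ has width at least $D'^2/9$ in every direction.
\end{lemma}

\begin{proof}
The circle through any three points of $Q$ has radius at most one. For a non-obtuse triangle this follows from $\rad Q<1$. For an obtuse one, a larger radius would put the obtuse vertex in the interior of the $\conv_1$ of the other two, so that it would not be active.

Let $ab$ be a diameter of the polygon. Some vertex $z$ projects into its middle third. The altitude of the triangle $abz$ over $ab$ is then at least $|az|\,|zb|/2\ge D'^2/9$. It is the smallest altitude, and hence the minimal width of the triangle.
\end{proof}

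For a side $e$ of $\conv V$, oriented counterclockwise, we use Cartesian coordinates in which $e=[0,g]\times\{0\}$ and $V\subset\{y\ge0\}$. Define
\[
S_e:=\big\{(x,y):\ 0<x<g,\ \ 0\le y<\theta\min(x,g-x)\big\}.
\]

\begin{lemma}\label{l:empty}
No $S_e$ contains a point of $Q$. The sets $S_e$ belonging to sides with $g\le D/25$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Replace any collection of gaps with $g\le D/25$ by their chords. The resulting polygon has sides at most $D/25$ and diameter at least $D-2D/25>0.9D$. By Lemma~\ref{l:width}, its width is at least $0.09D^2$.

Suppose that $v\in S_e\cap Q$. The triangle formed by $v$ and $e$ has circumradius at most one, so the law of sines gives $g\le4\theta=D/25$. Thus $\Pi\cap\{y\ge0\}$ has width at least $0.09D^2$. On the other hand, a supporting line of $\Pi$ at $v$ has both ends of $e$ on or below it, so its slope is at most $\theta$ in modulus. Hence $y\le\theta g/2+\theta D\le0.02D^2$ on $\Pi$, a contradiction.

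Now let $\Pi'$ be obtained by replacing all gaps with $g\le D/25$, and let $e$ be one of their chords. The polygon $\Pi'$ has a point at distance at least $0.09D^2$ from the line of $e$, and at most $D$ from the ends of $e$. It therefore contains the isosceles triangle over $e$ with base angles $\arcsin(0.09D)>2\arctan\theta$. Consequently, each point of $S_e$ has a unique nearest point on $\partial\Pi'$, and this point lies in the relative interior of $e$. This proves the disjointness.
\end{proof}

\subsection{Counting the crossings}

We say that an edge $c$ of $T$ \emph{spans} an interval $I$ at $e$ if the projection of $c\cap S_e$ onto the $x$-axis contains $I$. Let $\tau_e^-$ be the infimum of those $\tau\in(0,g/16]$ for which some edge spans $[\tau,15g/16]$, with $\tau_e^-:=g/16$ if there are none. Define $\tau_e^+$ in the same way using the intervals $[g/16,g-\tau]$, and put $\tau_e:=\max(\tau_e^-,\tau_e^+)$.

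\begin{lemma}\label{l:count}
We have $\sum_e\tau_e\le130\,\theta^{-2}E(T)$.
\end{lemma}

\begin{proof}
Call an open half-plane $H$ \emph{blocked at $e$} if it has the following three properties. It contains $e$; its inner normal is within angle $\theta$ of the outer normal of $e$; and no subpath of $T$ contained in $H$ meets both $\{x\le0\}$ and $\{x\ge g\}$.

Let $0<\tau<\tau_e^-$ and consider the half-planes
\[
H=\{y<\alpha+(\beta-\alpha)x/g\},\qquad 0<\alpha<\theta\tau/2,\quad 0<\beta<\theta g/32 .
\]
The part of $H\cap\{y\ge0\}$ over $[\tau,15g/16]$ lies in $S_e$, so by Lemma~\ref{l:empty} it contains no vertex of $T$. A subpath crossing it would do so along a single edge, which would span $[\tau,15g/16]$. There is no such edge, so all these half-planes are blocked at $e$.

For lines $y=\alpha+kx$ we have $\D\mu=(1+k^2)^{-3/2}\,\D\alpha\,\D k$, and here $|k|\le\theta/32$. The boundary lines of the above half-planes thus have measure at least $\theta^2\tau/65$. Arguing symmetrically for $\tau_e^+$, we conclude that the lines bounding a half-plane blocked at $e$ have measure at least $\theta^2\tau_e/65$.

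Suppose next that $H$ is blocked at $j\ge1$ sides. They lie on a boundary arc of $\conv V$ with total turning at most $2\theta$; let them be $[a_1,b_1],\dots,[a_j,b_j]$, in this order. The $x$-coordinate associated with any one of them increases along the whole arc. Hence no two of the $j+1$ vertices $a_1,b_1,b_2,\dots,b_j$ are joined by a subpath of $T$ in $H$. It follows that $n_T(\partial H)\ge2j+2$. Every line bounds two half-planes, so \eqref{crofton} gives
\[
\sum_e\frac{\theta^2\tau_e}{65}\le\int(n_T-2)_+\,\D\mu=2E(T).\qedhere
\]
\end{proof}

\subsection{Verification of the inequality (\ref{stability})}

If $\tau_e<g/16$, then, since $T$ has finitely many edges, we can choose an edge spanning $(\tau_e,15g/16]$ and an edge spanning $[g/16,g-\tau_e)$. We say that these one or two edges \emph{serve} $e$. Each of them meets $S_e$ in a segment of length at least $7g/8$. If $\tau_e=g/16$, no edge serves $e$. In all cases
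\begin{equation}\label{serve}
\varphi(g)\le\sum_{c\text{ serves }e}\varphi(|c\cap S_e|)+16m^2\tau_e .
\end{equation}
Indeed, with no serving edge we use $\varphi(g)\le m^2g$. With one serving edge we have $|c\cap S_e|\ge g-2\tau_e$ and use $\varphi'\le m^2$. With two we use $\varphi(g)\le2\varphi(7g/8)$.

Next we show that every edge $c$ of length $t$ satisfies
\begin{equation}\label{budget}
\sum_{e\text{ served by }c}\varphi(|c\cap S_e|)\le\Phi(t).
\end{equation}
The sides it serves have $g\le8t/7$. If $t\le D/30$, then $g\le D/25$, so the segments $c\cap S_e$ are disjoint by Lemma~\ref{l:empty}. In this case \eqref{budget} follows from the superadditivity of $\varphi$.

Let $t>D/30$. Since $\diam S_e=g$, all the sides served by $c$ lie in the disk of radius $2t$ around its midpoint. They belong to the boundary of a convex set, so their total length is at most $4\pi t$. By \eqref{small}, the left-hand side of \eqref{budget} is at most
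\[
4\pi m^2t\le\tfrac1{24}(D/30)^2\,t\le\Phi(t).
\]

Summing \eqref{serve} over $e$ and using \eqref{budget}, Lemma~\ref{l:count} and \eqref{small}, we obtain
\[
\sum\varphi(g)\le\sum\Phi(t)+2080\,\frac{m^2}{\theta^2}\,E(T)\le\sum\Phi(t)+0.208\,E(T).
\]
This proves \eqref{stability} and concludes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem \ref{t:radius}}\label{s:third}

We start again from the original configurations, with $r=1$ and $D:=\diam Q$, $0<D<2$. By monotonicity it suffices to take $R=\frac32+\frac14D$. This time we keep one index for each $R$-active point of $Q$, and put $K:=\conv_1P$ and $\Pi:=\conv Q$. We define $p_i^*,d_i,i(u)$ and $J$ as before, now with respect to this $K$. Lemma~\ref{l:depth} gives
\begin{equation}\label{J2}
J\le L_1(P)-\per\Pi .
\end{equation}

Let $Y$ consist of the points $y_i:=f(p_i^*)$. Then $|y_i-q_i|\le d_i$, and $\rad Y\le\rad K=\rad P<1$. We claim that
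\begin{equation}\label{Y}
L_1(Y)\le L_1(P).
\end{equation}
Choose one index for each $1$-active point of $Y$, and visit these points in the order of the corresponding $p_i^*$ on $\partial K$. By Lemma~\ref{l:tour} with $\rho=1$, the cost of this tour is at least $L_1(Y)$. Since $f$ is $1$-Lipschitz, it is at most the cost of the convex polygon formed by those $p_i^*$. The latter is at most $\per K$ by Lemma~\ref{l:hull}, which proves \eqref{Y}.

We now bound the support function of $\conv_1Y$ from below. Write the length of a side $q_iq_j$ of $\Pi$ as $\ell=2R\sin\delta$, $0<\delta<\pi/2$. The directions within angle $\delta$ of its outer normal are the normals of the corresponding arc of $\conv_RQ$. These ranges of directions therefore do not overlap for different sides.

For $0\le w\le1$ and $x\in Y^1$ we have
\[
|x-(1-w)y_i-wy_j|^2\le1-w(1-w)|y_i-y_j|^2 .
\]
Hence $\conv_1Y$ contains the disk with centre $(1-w)y_i+wy_j$ and radius $\frac12w(1-w)|y_i-y_j|^2$. If $u$ makes the angle $\omega\in[-\delta,\delta]$ with the normal of the side, counted positive towards $q_j$, we use this disk with $w=\frac12(1+\omega/\delta)$. The support function of $\conv_1Y$ at $u$ is then at least
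\begin{multline*}
u\cdot q_{i(u)}-\frac\ell2\,|\sin\omega|\Big(1-\frac{|\omega|}\delta\Big)-(1-w)d_i-wd_j\\
+\tfrac12w(1-w)\big(\ell^2-2\ell(d_i+d_j)\big).
\end{multline*}
In the remaining directions we use the bound $u\cdot y_{i(u)}\ge u\cdot q_{i(u)}-d_{i(u)}$.

We integrate these bounds over $S^1$. On $[-\delta,\delta]$ the term with the sine contributes $-\ell(1-\delta^{-1}\sin\delta)\ge-\ell\delta^2/6$. The integral of $(1-w)d_i+wd_j$ is $\delta(d_i+d_j)$, the same as that of $d_{i(u)}$. The integral of $\frac12w(1-w)$ is $\delta/6$. Since $\ell\le D$, we arrive at
\[
L_1(Y)\ge\per\Pi-\Big(1+\frac D3\Big)J+\frac16\sum\delta\ell(\ell-\delta).
\]
Together with \eqref{J2} and \eqref{Y} this yields
\begin{equation}\label{average}
\Big(2+\frac D3\Big)\big(L_1(P)-\per\Pi\big)\ge\frac16\sum\delta\ell(\ell-\delta)=\sum\frac{R\delta^3}3\,\sigma(2R\sigma-1),
\end{equation}
where $\sigma:=\delta^{-1}\sin\delta\ge1-\delta^2/6$.

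We have $D\le R\le2$. Thus $\sin\delta\le D/2R\le\frac12$, which implies $\delta\le\pi D/6R$, and
\[
(4R-1)\delta^2\le\frac{\pi^2}{36}\cdot\frac DR\Big(4-\frac1R\Big)D\le\frac{7\pi^2}{72}D\le D.
\]
Consequently,
\[
\sigma(2R\sigma-1)\ge2R-1-(4R-1)(1-\sigma)\ge2+\frac D2-\frac D6=2+\frac D3 .
\]
Now \eqref{average} gives
\[
L_1(P)-\per\Pi\ge\sum\frac{R\delta^3}3\ge\sum2R(\delta-\sin\delta)=L_R(Q)-\per\Pi ,
\]
which is the assertion. \qed

\begin{remark}\label{r:limit}
In both parts of Theorem~\ref{t:main} we proved \eqref{goal} with a coefficient smaller than one in front of $s$. No such estimate holds in general. Take a symmetric lens with vertices $a,b$, bounded by two arcs of radius slightly less than one. Let $P$ consist of $a$, $b$ and many points on both arcs, and obtain $Q$ by folding along the line $ab$.

As the points become dense and the radius tends to one, both $s$ and $\sum\psi(\ell)-\sum\psi(\lambda)$ tend to $\psi(|ab|)>0$. These configurations satisfy the conjecture, with equality in the limit, but they violate both (a) and (b). A proof of the full conjecture has to be exact on them and still control the hidden centres, which the present method does not achieve.
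\end{remark}

\end{document}
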